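\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\rm(\roman*)}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Linear Width Suffices for Minimum $\ell^p$-Norm Interpolation\\
with Random Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many random features are needed for the interpolant
of $n$ observations with least $\ell^p$ norm, $1<p\le2$, to be close
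to its infinite-width limit. The best known bound, due to Celentano,
Misiakiewicz, and Montanari, requires a width polynomial in $n$, with
a degree that diverges as $p\to1$. We show that degree one suffices
for every $p>1$. For independent inputs and any width $N$ above a
constant multiple of $n$, the error is of order $R/\sqrt N$ in $L^1$
and at most a factor $\sqrt{\log n}$ larger in $L^2$, where $R$ is
the norm of the kernel interpolant. For two-layer networks with
Gaussian inputs, polynomial size, and a nonpolynomial activation such
as the ReLU, we prove that the $L^2$ error is bounded above and below
by constant multiples of $R/\sqrt N$, whatever the labels.
\end{abstract}

\section{Introduction}

Random features reduce learning in an infinite-dimensional function
space to a finite convex program \cite{RR07}. In this paper we study
the size that this program must have when the penalty is not
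quadratic. Let $(x_i,y_i)_{1\le i\le n}$ be a data set, let $\phi$ be
a feature map, let $\mu$ be a probability measure on its parameters,
and let $1<p\le2$. The \emph{infinite-width interpolant} is
$\hat f_\infty=\int a(w)\phi(\cdot,w)\,d\mu(w)$, where $a$ solves
\begin{equation}\label{e:inf}
\text{minimize }\int|a|^p\,d\mu\quad\text{subject to}\quad
\int a(w)\phi(x_i,w)\,d\mu(w)=y_i\quad(1\le i\le n).
\end{equation}
The \emph{interpolant of width $N$}, denoted by $\hat f_N$, is
obtained by replacing $\mu$ with the empirical measure of $N$
independent draws $w_1,\ldots,w_N$. When $p=2$, \eqref{e:inf} is
kernel interpolation. When $p<2$, it takes place in a space
$\mathcal F_p$ which lies between the kernel space and the space
$\mathcal F_1$ of convex neural networks \cite{Bach17}. The kernel
trick is then unavailable, and the cost of approximating
$\hat f_\infty$ is governed by the width at which $\hat f_N$ becomes
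accurate.

This problem was introduced by Celentano, Misiakiewicz, and Montanari
\cite{CMM}. Set $q=p/(p-1)$, let $K$ be the kernel matrix of the data,
and set $R=|K^{-1/2}y|$. For subgaussian features satisfying a joint
small-ball condition, \cite[Corollary~1]{CMM} gives
\begin{equation}\label{e:cmm}
\nm{\hat f_N-\hat f_\infty}_{L^2(P)}\le CR\,
\max\bigg\{\sqrt{\frac{n\log N}{N}},\,\frac{(n\log N)^{q/2}}{N}\bigg\},
\end{equation}
where $P$ is the law of the test point. With noisy labels, $R$ is
typically of order $\sqrt n$, and \eqref{e:cmm} is small only when
$N\gg(n\log n)^{\max\{2,(q+1)/2\}}$. For $p=1.1$ the exponent is $6$.
The authors of \cite{CMM} point out that their scaling is not optimal,
and they attribute the divergence of the exponent as $p\to1$ to the
NP-hardness of the case $p=1$. For $p=2$, linear or nearly linear
widths are known to suffice in several models \cite{HLM,MMM,WZ}, by
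arguments that use the closed form of the solution. For $p<2$ the
right order of $N$ has, to our knowledge, remained open. Related work
concerns the approximation of the whole unit ball of $\mathcal F_p$
\cite{CLW} and the risk of minimum $\ell^p$-norm interpolation in
linear models \cite{ALSS,DRSY,KB}; it does not compare $\hat f_N$ with
$\hat f_\infty$.

Our results are as follows.
\begin{itemize}
\item As soon as $N\ge C_0n$, the bound \eqref{e:cmm} can be replaced
by $CR\sqrt{n/N}$ at any fixed confidence level. The term
$n^{q/2}$ thus disappears. Finitely many moments suffice, and the
small-ball condition can be dropped at the price of an arbitrarily
small power of $N/n$.
\item When the inputs are drawn independently from $P$, we gain a
further factor $\sqrt n$: the error is at most $CR/\sqrt N$ in
$L^1(P)$ and $CR\sqrt{\log(2n)/N}$ in $L^2(P)$. For $R^2=O(n)$, the
widths $N\gg n$ and $N\gg n\log n$ therefore suffice, respectively,
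for every $p>1$.
\item For two-layer networks with Gaussian inputs, polynomial size, and
a nonpolynomial activation, we verify our hypotheses and prove that
\begin{equation}\label{e:two}
\frac{cR}{\sqrt N}\le\nm{\hat f_N-\hat f_\infty}_{L^2(P)}
\le\frac{CR}{\sqrt N}.
\end{equation}
The lower bound holds for every interpolant built on the same $N$
features.
\end{itemize}

The term $n^{q/2}$ in \eqref{e:cmm} is the cost of two-sided uniform
concentration of the dual objective. We use only lower bounds on its
curvature, as in the small-ball method \cite{KM}. We then compare the
two solutions through the residual of the empirical optimality
condition at the population solution and a total convexity inequality
for the $p$th power of the $\ell^p$ norm. This form of stability
argument is that of Combettes, Salzo, and Villa \cite{CSV}; here it is
applied to sampled features rather than sampled data.

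Section~\ref{s:main} describes the model and states the results.
Theorem~\ref{t:general}, on general features, is proved in
Section~\ref{s:stab}, and Theorem~\ref{t:net}, on networks, in
Section~\ref{s:net}. Appendix~\ref{s:app} contains two scalar
inequalities.

\medskip
\noindent\textbf{Notation.}
The Euclidean norm is $|\cdot|$, and $|\cdot|_1$ is the $\ell^1$ norm.
For $a\in\RR^N$ we write
$\nm{a}_{s,N}=(N^{-1}\sum_j|a_j|^s)^{1/s}$, and $\nm{U}_s$ is the
$L^s$ norm of a random variable $U$. We set $J(t)=|t|^{q-2}t$, with
$|t|^0=1$. The letters $c$ and $C$ denote positive constants which may
change from line to line and depend only on the parameters named in
the theorem being proved.

\section{Problem setting and main results}\label{s:main}

We work in the model of \cite{CMM}, which allows the features to be
evaluated with independent noise $z$. For ordinary features, $z$ can be
ignored.

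\begin{assumption}\label{a:model}
Let $p\in(1,2]$, $q=p/(p-1)$, $\vartheta\in(0,1)$, and
$m=q^2+q/\vartheta$. Let $(\mathcal X,P)$, $(\mathcal V,\mu)$, and
$(\mathcal Z,\nu)$ be probability spaces, let
$\phi\colon\mathcal X\times\mathcal V\times\mathcal Z\to\RR$ be
measurable, and set $\bar\phi(x,w)=\int\phi(x,w,z)\,d\nu(z)$. The
weights $w_j\sim\mu$ and the variables $z_{ij}\sim\nu$ are independent
of one another and of the data $(x_i,y_i)_{1\le i\le n}$. Set
\begin{equation}
\Phi_{ij}=\phi(x_i,w_j,z_{ij}),\qquad
\varphi_j=(\Phi_{ij})_{1\le i\le n},\qquad
f_a=\frac1N\sum_{j=1}^Na_j\bar\phi(\cdot,w_j)\quad(a\in\RR^N).
\end{equation}
Given the data, the pairs $(w_j,\varphi_j)$ are i.i.d. Let
$(w,\varphi)$ be a copy of them, and let $\PP_0$ and $\EE_0$ refer to
this copy with the data held fixed. Define
\begin{align}
\hat a&=\operatorname{argmin}\Big\{\nm{a}_{p,N}:
\frac1N\sum_ja_j\varphi_j=y\Big\},&\hat f_N&=f_{\hat a},
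\label{e:fin}\\
a^*&=\operatorname{argmin}\big\{\EE_0|a|^p:\EE_0[a\varphi]=y\big\},&
\hat f_\infty(x)&=\EE_0[a^*\bar\phi(x,w)].\label{e:pop}
\end{align}
Finally, set $K=\EE_0[\varphi\varphi^\top]$,
$\psi=K^{-1/2}\varphi$, $\psi_j=K^{-1/2}\varphi_j$, $b=K^{-1/2}y$,
$R=|b|$, and
\begin{equation}
\bar B=\nm{\bar\phi}_{L^{2q}(P\otimes\mu)},\qquad
B=\nm{\phi}_{L^{2q}(P\otimes\mu\otimes\nu)},\qquad
B_\infty=\sup_x\nm{\phi(x,\cdot,\cdot)}_{L^{2q}(\mu\otimes\nu)}.
\end{equation}
\end{assumption}

Note that $\bar B\le B\le B_\infty$, and that no model is assumed for
the labels. The hypotheses on the features are collected in the next
definition.

\begin{definition}\label{d:reg}
Let $L\ge1$, $\kappa>0$, and $0\le r\le n$. The data are
\emph{$(L,\kappa,r)$-regular} if $K$ is finite and invertible and if,
for every unit vector $u\in\RR^n$,
\begin{enumerate}[label=\rm(\alph*)]
\item $\EE_0|\ip u\psi|^m\le L^m$;
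\item the matrix $H_u=\EE_0\big[|\ip u\psi|^{q-2}\psi\psi^\top\big]$
has at most $r$ eigenvalues smaller than $\kappa$.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite{CMM}, $\psi$ is subgaussian, which implies (a), and
$\PP_0(|\ip u\psi|\ge\eta,\ |\ip v\psi|\ge\eta)\ge c_0$ for all unit
vectors $u$ and $v$, which implies (b) with $r=0$ and
$\kappa=c_0\eta^q$. For $r=n$, condition (b) is void. Intermediate
values of $r$ are useful for ReLU features, since two combinations of
them can have disjoint supports; this happens for instance when
$x_2=-x_1$.
\end{remark}

Both problems have a finite-dimensional description, obtained by
duality as in \cite{CMM}.

\begin{proposition}\label{p:dual}
Under Assumption~\ref{a:model}, let the data be
$(L,\kappa,r)$-regular.
\begin{enumerate}
\item Problem \eqref{e:pop} has a unique solution, of the form
$a^*=J(\ip{\theta^*}{\psi})$. Moreover, $|\theta^*|^{q-1}\le R$ and
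$\nm{a^*}_4\le L^{q-1}R$.
\item If the vectors $\psi_j$ span $\RR^n$, then \eqref{e:fin} has a
unique solution, of the form $\hat a_j=J(\ip{\hat\theta}{\psi_j})$.
\end{enumerate}
\end{proposition}

We write $\mathbf a^*=(a_j^*)_{1\le j\le N}$, where
$a_j^*=J(\ip{\theta^*}{\psi_j})$, for the infinite-width coefficient
evaluated at the sampled features.

\begin{theorem}\label{t:general}
Under Assumption~\ref{a:model}, let $\beta\in(0,1)$. There are
constants $C_0$ and $C$, depending only on
$(p,\vartheta,L,\kappa,\beta)$, with the following properties. Let
$N\ge C_0n$ and set $n_*=n+r(N/n)^\vartheta$.
\begin{enumerate}
\item For fixed $(L,\kappa,r)$-regular data, with probability at least
$1-\beta$, the vector $\hat a$ exists and
\begin{equation}\label{e:main1}
\nm{\hat a-\mathbf a^*}_{p,N}\le CR\sqrt{\frac{n_*}N},\qquad
\nm{\hat f_N-\hat f_\infty}_{L^2(P)}\le C\bar BR\sqrt{\frac{n_*}N}.
\end{equation}
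\item Let $x_1,\ldots,x_n$ be i.i.d.\ with law $P$. Outside an event
of probability at most $\beta$, if the data are
$(L,\kappa,r)$-regular, then $\hat a$ exists and
\begin{align}
\nm{\hat f_N-\hat f_\infty}_{L^1(P)}
&\le CB\sqrt{\frac{n_*}n}\,\frac R{\sqrt N},\label{e:main2}\\
\nm{\hat f_N-\hat f_\infty}_{L^2(P)}
&\le CB_\infty\sqrt{\frac{n_*\log(2n)}n}\,\frac R{\sqrt N}.
\label{e:main3}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item Under the hypotheses of \cite{CMM} we have $n_*=n$. If
$R^2=O(n)$, accuracy $\varepsilon\le1$ is then reached in $L^1(P)$ with
$N=O(n/\varepsilon^2)$ features. Under the moment condition alone
($r=n$), it is reached with $N=O(n/\varepsilon^{2/(1-\vartheta)})$
features. Fewer than $n$ features cannot interpolate general labels.
\item Our constants blow up as $p\to1$, so there is no conflict with
the hardness theorem of \cite{CMM}. The point is that the blow-up does
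not affect the exponent of $n$.
\item The result of \cite{CMM} is more general than ours in two
respects. Its failure probability is exponentially small in $n$,
whereas $\beta$ is fixed here. It also covers other penalties,
including $p>2$, which we do not treat.
\end{enumerate}
\end{remark}

We do not know whether the logarithm in \eqref{e:main3} is needed in
general. For two-layer networks it can be removed, and the resulting
bound is sharp for every label vector.

\begin{assumption}\label{a:net}
The activation $\sigma\colon\RR\to\RR$ is continuous, has at most
polynomial growth, and is not a polynomial. In
Assumption~\ref{a:model}, $P=\mathcal N(0,I_d)$,
$\mu=\mathcal N(0,I_d/d)$, $\phi(x,w,z)=\sigma(\ip wx)$, and
$x_1,\ldots,x_n$ are i.i.d.\ with law $P$.
\end{assumption}

\begin{theorem}\label{t:net}
Under Assumption~\ref{a:net}, let $\ell\ge2$ and $\beta\in(0,1)$. There
are positive constants $c,C,C_0,d_0$, depending only on
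$(p,\sigma,\ell,\beta)$, such that the following holds with probability
at least $1-\beta$ whenever $d\ge d_0$, $n\ge d^{1/\ell}$, and
$C_0n\le N\le d^\ell$.
\begin{enumerate}
\item Both interpolants exist, $R\le C|y|$, and
$\nm{\hat f_N-\hat f_\infty}_{L^2(P)}\le CR/\sqrt N$.
\item Every $a\in\RR^N$ such that $f_a(x_i)=y_i$ for all $i$ satisfies
$\nm{f_a-\hat f_\infty}_{L^2(P)}\ge cR/\sqrt N$.
\end{enumerate}
\end{theorem}

\begin{remark}
In this range, the width needed for accuracy $\varepsilon$ is thus of
order $\max\{n,R^2/\varepsilon^2\}$, for every $p\in(1,2]$. Labels of
order one give $R^2=O(n)$. This order is typical: if the labels contain
independent centered noise of unit variance, the mean of $R^2$ given
the inputs is at least
$\operatorname{tr}K^{-1}\ge n^2/\operatorname{tr}K$, and
$\operatorname{tr}K$ is of order $n$.
\end{remark}

\section{Stability analysis}\label{s:stab}

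This section is devoted to Theorem~\ref{t:general}. We set
$\alpha=n/N\le1$ and $\gamma=\alpha^{1-2/q}$, so that $\gamma\ge\alpha$.
Each proof discards a bounded number of events of probability at most
$\beta$, and $\beta$ is tacitly divided by this number at the end. The
case $y=0$ is trivial and is excluded.

\begin{proof}[Proof of Proposition~\ref{p:dual}]
Since $\psi$ is isotropic and $q\ge2$, we have
$\nm{\ip\theta\psi}_q\ge|\theta|$. The differentiable convex function
$\theta\mapsto q^{-1}\EE_0|\ip\theta\psi|^q-\ip b\theta$ is therefore
coercive. At a minimizer $\theta^*$, the variable
$a^*=J(\ip{\theta^*}\psi)$ satisfies $\EE_0[a^*\psi]=b$, which is the
constraint in \eqref{e:pop}. The derivative of $|\cdot|^p/p$ is
$J^{-1}$. Hence every feasible $a\in L^p$ satisfies
\[
\EE_0|a|^p-\EE_0|a^*|^p\ge p\,\EE_0[\ip{\theta^*}\psi(a-a^*)]=0,
\]
and strict convexity gives uniqueness. Next,
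$|\theta^*|^q\le\EE_0|\ip{\theta^*}\psi|^q=\ip b{\theta^*}
\le R|\theta^*|$. As $4(q-1)\le q^2\le m$, it follows that
$\nm{a^*}_4\le(L|\theta^*|)^{q-1}\le L^{q-1}R$. Assertion (ii) is
proved in the same way, using the empirical law of the $\psi_j$.
\end{proof}

The next lemma provides all the curvature that we need. It rests on the
relative deviation inequality of Vapnik and Chervonenkis
\cite[Theorem~5.1]{BBL} (see also \cite{CGM}). If a class of sets has
shatter coefficients $S(\cdot)$ and $\PP_N$ is the empirical measure of
$N$ draws from $\PP_0$, then, with probability at least $1-\beta$,
every set $A$ in the class satisfies
\begin{equation}\label{e:vc}
\PP_0(A)-\PP_N(A)\le2\sqrt{\PP_0(A)\log(4S(2N)/\beta)/N}.
\end{equation}

\begin{lemma}\label{l:curv}
Fix regular data and a unit vector $u$. If $N\ge C_0n$, then, with
probability at least $1-\beta$, every $v\in\RR^n$ satisfies
\begin{align}
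c|v|^q&\le\frac1N\sum_j|\ip v{\psi_j}|^q,\label{e:c1}\\
\ip v{H_uv}&\le\frac2N\sum_j|\ip u{\psi_j}|^{q-2}\ip v{\psi_j}^2
+C\gamma|v|^2.\label{e:c2}
\end{align}
\end{lemma}

\begin{proof}
Set $W=|\ip u\psi|^{q-2}$ and consider the events
$\{|\ip v\psi|>\tau\}$ and $\{W\ip v\psi^2>\tau\}$, for $v\in\RR^n$ and
$\tau\ge0$. Each is a union of two half-spaces in the variable $\psi$
or $W^{1/2}\psi$. Sauer's lemma gives
$\log S(2N)\le Cn\log(e/\alpha)$. By \eqref{e:vc}, with probability at
least $1-\beta$, all these events satisfy
\begin{equation}\label{e:vc2}
\PP_0(A)\le2\PP_N(A)+C\alpha\log(e/\alpha).
\end{equation}
By homogeneity we may take $|v|=1$. The Paley--Zygmund inequality gives
$\PP_0(|\ip v\psi|>1/2)\ge1/(2L^4)$. If $C_0$ is large enough,
\eqref{e:vc2} yields $\PP_N(|\ip v\psi|>1/2)\ge1/(8L^4)$, which proves
\eqref{e:c1}.

Now set $U=W\ip v\psi^2$. H\"older's inequality gives
$\EE_0U^q\le L^{q^2}$. For $T>0$, integrating \eqref{e:vc2} over
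$\tau\in[0,T]$ gives
\[
\EE_0U\le\int_0^T\PP_0(U>\tau)\,d\tau+T^{1-q}\EE_0U^q
\le2\int U\,d\PP_N+CT\alpha\log(e/\alpha)+T^{1-q}L^{q^2}.
\]
Take $T=\alpha^{-1/q}$. Since $\alpha^{1-1/q}\log(e/\alpha)\le C\gamma$,
we obtain \eqref{e:c2}.
\end{proof}

We now estimate the amount by which $\mathbf a^*$ violates the
finite-width constraint. As in the analysis of kernel ridge regression
\cite{CDV}, we measure it in the metric of a regularized Hessian.

\begin{lemma}\label{l:noise}
Fix regular data with $|\theta^*|=1$, and set
\[
H=H_{\theta^*},\qquad \xi=b-\frac1N\sum_ja_j^*\psi_j,\qquad
Z=\ip\xi{(H+\gamma I)^{-1}\xi}.
\]
Then $\EE Z\le Cn_*/N$.
\end{lemma}

\begin{proof}
Let $(v_i)$ be an orthonormal eigenbasis of $H$, with eigenvalues
$(h_i)$. Set $t=\ip{\theta^*}\psi$ and $t_i=\ip{v_i}\psi$. The vector
$\xi$ is an average of i.i.d.\ centered vectors. By H\"older's
inequality and $q+q/\vartheta\le m$,
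\[
N\,\EE\ip{v_i}\xi^2\le\EE_0\big[|t|^{2q-2}t_i^2\big]
\le\big(\EE_0[|t|^{q-2}t_i^2]\big)^{1-\vartheta}
\big(\EE_0[|t|^{q-2+q/\vartheta}t_i^2]\big)^{\vartheta}
\le L^{q(1+\vartheta)}h_i^{1-\vartheta}.
\]
Therefore
$N\,\EE Z\le C\sum_i(h_i+\gamma)^{-\vartheta}
\le C(n\kappa^{-\vartheta}+r\alpha^{-\vartheta})\le Cn_*$.
\end{proof}

\begin{proposition}\label{p:coef}
Fix regular data and let $N\ge C_0n$. With probability at least
$1-\beta$, the vector $\hat a$ exists and $\delta=\hat a-\mathbf a^*$
satisfies $\nm\delta_{p,N}\le CR\sqrt{n_*/N}$.
\end{proposition}

\begin{proof}
The vectors $\hat a$ and $\mathbf a^*$, and the number $R$, are
positively homogeneous in $y$. We may thus assume that $|\theta^*|=1$,
and then $R\ge1$ by Proposition~\ref{p:dual}. We work on the event
where Lemma~\ref{l:curv} holds with $u=\theta^*$ and where
\begin{equation}\label{e:event}
Z\le Cn_*/N\quad\text{and}\quad\nm{\mathbf a^*}_{p,N}\le C.
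\end{equation}
These two bounds follow from Markov's inequality, Lemma~\ref{l:noise},
and $\EE_0|a^*|^p\le L^q$. By \eqref{e:c1}, the $\psi_j$ span $\RR^n$,
so $\hat a$ and $\hat\theta$ exist.

Set $\Delta=\hat\theta-\theta^*$ and
$d_j=\delta_j\ip\Delta{\psi_j}\ge0$. The constraint on $\hat a$ reads
$N^{-1}\sum_j\delta_j\psi_j=\xi$, whence
\begin{equation}\label{e:D}
D:=\frac1N\sum_jd_j=\ip\xi\Delta.
\end{equation}
Lemma~\ref{l:scalar}(i) gives
$d_j\ge c|\ip{\theta^*}{\psi_j}|^{q-2}\ip\Delta{\psi_j}^2
+c|\ip\Delta{\psi_j}|^q$. Combining this with \eqref{e:c1} and
\eqref{e:c2}, we find
\[
|\Delta|^q\le CD\quad\text{and}\quad
\ip\Delta{H\Delta}\le CD+C\gamma|\Delta|^2.
\]
Moreover,
$\gamma|\Delta|^2\le C\alpha^{1-2/q}D^{2/q}\le C(\alpha+D)$. The
Cauchy--Schwarz inequality, applied to \eqref{e:D}, now gives
\[
D^2\le Z\,\ip\Delta{(H+\gamma I)\Delta}\le CZ(D+\alpha).
\]
Hence either $D\le\alpha$ or $D\le2CZ$. In both cases $D\le Cn_*/N$. In
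particular $D\le C$, because $r\le n$ implies $n_*\le2N$.

It remains to return to the coefficients. By Lemma~\ref{l:scalar}(ii),
$(p-1)\delta_j^2\le d_j(2|a_j^*|+|\delta_j|)^{2-p}$. We raise this to
the power $p/2$, average over $j$, and apply H\"older's inequality with
exponents $2/p$ and $2/(2-p)$. The result is the total convexity
estimate
\[
(p-1)\nm\delta_{p,N}^2\le
D\big(2\nm{\mathbf a^*}_{p,N}+\nm\delta_{p,N}\big)^{2-p}.
\]
Since $D$ and $\nm{\mathbf a^*}_{p,N}$ are bounded, this shows first
that $\nm\delta_{p,N}\le C$, and then that
$\nm\delta_{p,N}^2\le CD\le CR^2n_*/N$.
\end{proof}

For the $L^2$ estimate we need the following result of Gu\'edon,
Mendelson, Pajor, and Tomczak-Jaegermann.

\begin{lemma}[{\cite[Theorem~2]{GMPT}}]\label{l:gmpt}
Let $E$ be a finite-dimensional normed space such that, for some
$\lambda\ge1$ and all $a,a'\in E$,
\begin{equation}\label{e:uc}
\Big\Vert\frac{a+a'}2\Big\Vert^2
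+\lambda^{-2}\Big\Vert\frac{a-a'}2\Big\Vert^2
\le\frac{\nm a^2+\nm{a'}^2}2.
\end{equation}
Let $\rho,\rho_1,\ldots,\rho_n$, $n\ge2$, be i.i.d.\ random vectors in
$E^*$. Then
\[
\EE\sup_{\nm a\le1}\Big|\frac1n\sum_i\rho_i(a)^2-\EE\rho(a)^2\Big|
\le A^2+A\sup_{\nm a\le1}\big(\EE\rho(a)^2\big)^{1/2},
\]
where
$A=C_\lambda\big(n^{-1}\log n\;\EE\max_i\nm{\rho_i}_{E^*}^2\big)^{1/2}$
and $C_\lambda$ depends only on $\lambda$.
\end{lemma}

The constant in \cite{GMPT} also involves the type~2 constant of $E^*$,
which \eqref{e:uc} bounds in terms of $\lambda$.

\begin{proof}[Proof of Theorem~\ref{t:general}]
(i): The first bound is Proposition~\ref{p:coef}. For the second, write
\begin{equation}\label{e:split}
\hat f_N-\hat f_\infty=f_\delta+e,\qquad
e=f_{\mathbf a^*}-\hat f_\infty.
\end{equation}
Given the data, $e(x)$ is an average of i.i.d.\ centered variables, and
its variance is at most
$N^{-1}\nm{a^*}_4^2\nm{\bar\phi(x,w)}_4^2$. By
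Proposition~\ref{p:dual} and Markov's inequality, with probability at
least $1-\beta$,
\begin{equation}\label{e:mc}
\nm e_{L^2(P)}\le C\bar BR/\sqrt N.
\end{equation}
Next,
$|f_\delta(x)|\le\nm\delta_{p,N}\nm{(\bar\phi(x,w_j))_j}_{q,N}$. The
square of the last factor has mean at most $\bar B^2$ with respect to
$x\sim P$ and the weights. Markov's inequality completes the proof of
\eqref{e:main1}.

(ii): The gain comes from the fact that $f_\delta$ has small
coefficients and is also small on the sample. Identify $\rho\in\RR^N$
with the linear form $\rho(a)=N^{-1}\sum_j\rho_ja_j$, so that the dual
norm of $\nm\cdot_{p,N}$ is $\nm\cdot_{q,N}$. Given the weights, the
rows $\rho_i=(\Phi_{ij})_{1\le j\le N}$ are i.i.d.\ copies of
$\rho=(\phi(x,w_j,z_j))_j$, where $x\sim P$ and $z_j\sim\nu$ are
independent. Let $\EE_\rho$ denote expectation over $\rho$ with the
weights fixed. Jensen's inequality gives
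\begin{equation}\label{e:jensen}
\nm{f_a}_{L^s(P)}^s\le\EE_\rho|\rho(a)|^s\qquad(s=1,2).
\end{equation}
Since $\hat a$ interpolates,
$\rho_i(\delta)=y_i-N^{-1}\sum_ja_j^*\Phi_{ij}$. Given regular data,
the right-hand side is centered, and its variance is at most
$CR^2N^{-1}\nm{\phi(x_i,\cdot,\cdot)}_{L^4(\mu\otimes\nu)}^2$. The last
factor has mean at most $B^2$. Two applications of Markov's inequality
show that, outside an event of probability $2\beta$, regular data
satisfy
\begin{equation}\label{e:train}
\frac1n\sum_i\rho_i(\delta)^2\le\frac{CB^2R^2}N.
\end{equation}

Let $(\varepsilon_i)$ be independent random signs. Symmetrization and
contraction \cite{LT}, applied given the weights, followed by
Khintchine's inequality in each coordinate, yield
\[
\EE\sup_{\nm a_{p,N}\le1}
\Big(\EE_\rho|\rho(a)|-\frac1n\sum_i|\rho_i(a)|\Big)
\le2\,\EE\Big\Vert\frac1n\sum_i\varepsilon_i\rho_i\Big\Vert_{q,N}
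\le\frac{2\sqrt q\,B}{\sqrt n}.
\]
The supremum is nonnegative, so Markov's inequality applies to it. By
\eqref{e:jensen}, \eqref{e:train}, and Proposition~\ref{p:coef},
\begin{equation}\label{e:L1}
\nm{f_\delta}_{L^1(P)}\le\frac{CBR}{\sqrt N}
+\frac{CB}{\sqrt n}\nm\delta_{p,N}
\le CB\sqrt{\frac{n_*}n}\,\frac R{\sqrt N}.
\end{equation}
Together with \eqref{e:split} and \eqref{e:mc}, this proves
\eqref{e:main2}.

We turn to \eqref{e:main3}. For $n=1$ it follows from (i), so let
$n\ge2$. Given $x_i$, the variable $\nm{\rho_i}_{q,N}^q$ has mean at
most $B_\infty^q$ and variance at most $B_\infty^{2q}/N$. Bounding the
largest deviation by the Euclidean norm of all $n$ deviations, we get
$\EE\max_i\nm{\rho_i}_{q,N}^q\le B_\infty^q(1+\sqrt{n/N})$. Hence
\[
\Lambda^2=\EE\big[\max_i\nm{\rho_i}_{q,N}^2\,\big|\,w_1,\ldots,w_N\big]
\]
has mean at most $2B_\infty^2$, and $\Lambda\le CB_\infty$ with
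probability at least $1-\beta$.

Fix such weights. Following the localization used in \cite{GMPT}, we
equip $\RR^N$ with the norm
$\nm a^2=\nm a_{p,N}^2+\tau^{-2}\EE_\rho\rho(a)^2$, where $\tau>0$. It
satisfies \eqref{e:uc} with $\lambda^{-2}=p-1$, because
$\nm\cdot_{p,N}$ does \cite{BCL} and the second term obeys the
parallelogram law. Its dual norm is at most $\nm\cdot_{q,N}$. The
expectation in Lemma~\ref{l:gmpt} is thus at most $A_0^2+A_0\tau$,
where $A_0=CB_\infty\sqrt{(\log n)/n}$ does not depend on $\tau$. Take
$\tau=4A_0/\beta$. Then $A_0^2+A_0\tau\le\beta\tau^2/2$, and the
supremum in that lemma is at most $\tau^2/2$ with probability at least
$1-\beta$. By homogeneity, on this event,
\[
\EE_\rho\rho(a)^2\le\frac2n\sum_i\rho_i(a)^2+\tau^2\nm a_{p,N}^2
\qquad\text{for all }a\in\RR^N.
\]
Taking $a=\delta$ and using \eqref{e:jensen}, \eqref{e:train},
Proposition~\ref{p:coef}, and \eqref{e:mc}, we obtain \eqref{e:main3}.
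\end{proof}

\section{Two-layer networks}\label{s:net}

In this section we prove Theorem~\ref{t:net}. We shall show that all
moments up to a fixed order are equivalent on the span of polynomially
many nearly orthogonal ridge functions. This fact is used twice: in the
weight variable to establish regularity, and in the input variable to
pass from $L^1$ to $L^2$.

Take $\vartheta=1/\ell^2$ and increase $m$ to an even integer at least
$8$. Let $(h_j)_{j\ge0}$ be the orthonormal Hermite polynomials. Since
$\sigma$ is not a polynomial, we can fix $k\ge2\ell m$ such that its
$k$th Hermite coefficient $\zeta$ is nonzero. Set $\omega=d^{-1/3}$. We
call a family $(\chi_i)_{1\le i\le M}$ in $\RR^d$ \emph{admissible} if
$M\le d^\ell$ and if, with $u_i=\chi_i/|\chi_i|$,
\[
\big||\chi_i|-1\big|\le\omega\quad\text{and}\quad
|\ip{u_i}{u_j}|\le\omega\qquad(i\ne j).
\]
Fix such a family, let $g\sim\mathcal N(0,I_d)$, and set
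\[
g_i=\ip g{u_i},\qquad\sigma_i=\sigma(|\chi_i|\,\cdot),\qquad
T_\lambda=\sum_{i=1}^M\lambda_i\sigma_i(g_i)\quad(\lambda\in\RR^M).
\]
Write $T_\lambda=T_\lambda^-+T_\lambda^+$, where $T_\lambda^-$ is the
orthogonal projection onto the polynomials in $g$ of degree less than
$k$. Then $T_\lambda^+=\sum_i\lambda_iF_i(g_i)$, where $F_i$ is
$\sigma_i$ minus its Hermite terms of degree less than $k$.

Throughout, $d$ is large enough in terms of $(p,\sigma,\ell)$. By
dominated convergence, the $k$th Hermite coefficient $\zeta_i$ of
$\sigma_i$ then satisfies $|\zeta_i-\zeta|\le|\zeta|/2$. The Gaussian
moments of any fixed order of $\sigma_i$ and $F_i$ are bounded.
Moreover,
\begin{equation}\label{e:small}
M^2\omega^k\le M^{m/2}\omega^k\le d^{-\ell m/6}\to0.
\end{equation}

\begin{lemma}\label{l:single}
Let $i_0,\ldots,i_s$ be distinct indices, with $s\le m$. Let $F$ be a
square integrable function of $g_{i_0}$ which is orthogonal to the
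polynomials of degree less than $j$, where $j\ge1$. Let $G$ be a square
integrable function of $(g_{i_1},\ldots,g_{i_s})$. Then
$|\EE[FG]|\le(2\sqrt m\,\omega)^j\nm F_2\nm G_2$.
\end{lemma}

\begin{proof}
The Gram matrix of $u_{i_1},\ldots,u_{i_s}$ has smallest eigenvalue at
least $1-m\omega\ge1/2$. Hence the projection of $u_{i_0}$ onto their
span has length $\varrho\le2\sqrt m\,\omega\le1$. We can write
$g_{i_0}=\varrho g'+\sqrt{1-\varrho^2}\,g''$, where $g'$ and $g''$ are
standard normal, $g'$ is a function of $(g_{i_1},\ldots,g_{i_s})$, and
$g''$ is independent of these variables. (If $\varrho=0$, then
$\EE[FG]=0$.) By Mehler's formula \cite{Janson}, conditioning on these
variables maps $h_l(g_{i_0})$ to $\varrho^lh_l(g')$. The conditional
expectation of $F$ therefore has $L^2$ norm at most
$\varrho^j\nm F_2$.
\end{proof}

The $L^2$ lower bound in the next lemma is known; see for instance
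\cite{WZ}. What we need in addition is the control of higher moments.

\begin{lemma}\label{l:moment}
Every $\lambda\in\RR^M$ satisfies the following.
\begin{enumerate}
\item $c|\lambda|\le\nm{T_\lambda^+}_2\le\nm{T_\lambda^+}_m
\le C|\lambda|$. In particular, $\nm{T_\lambda}_2\ge c|\lambda|$.
\item $\nm{T_\lambda}_m\le C\nm{T_\lambda}_2$ and
$\nm{T_\lambda}_2\le C\nm{T_\lambda}_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $\nm{F_i(g_i)}_2\ge|\zeta|/2$, and Lemma~\ref{l:single}
gives $|\EE[F_i(g_i)F_j(g_j)]|\le C\omega^k$ for $i\ne j$. Thus
$\nm{T_\lambda^+}_2^2\ge(\zeta^2/4-CM\omega^k)|\lambda|^2$, and the
lower bound follows from \eqref{e:small}. For the upper bound, expand
\[
\EE(T_\lambda^+)^m=\sum_{i_1,\ldots,i_m}
\lambda_{i_1}\cdots\lambda_{i_m}
\EE\big[F_{i_1}(g_{i_1})\cdots F_{i_m}(g_{i_m})\big].
\]
If some index occurs exactly once, the expectation is $O(\omega^k)$ by
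Lemma~\ref{l:single}. These terms contribute at most
$C\omega^k|\lambda|_1^m\le C\omega^kM^{m/2}|\lambda|^m\le C|\lambda|^m$.
Group the other terms according to the partition of $\{1,\ldots,m\}$
defined by equality of indices. All its blocks $I$ have at least two
elements, so each partition contributes at most
$C\prod_I\sum_i|\lambda_i|^{\#I}\le C|\lambda|^m$.

(ii): Gaussian hypercontractivity \cite{Janson} gives
$\nm{T_\lambda^-}_m\le(m-1)^{k/2}\nm{T_\lambda^-}_2$. By (i),
$\nm{T_\lambda^+}_m\le C\nm{T_\lambda^+}_2$. Both $L^2$ norms are at
most $\nm{T_\lambda}_2$, which proves the first inequality. The second
follows from
$\nm{T_\lambda}_2\le\nm{T_\lambda}_1^{1/3}\nm{T_\lambda}_4^{2/3}$.
\end{proof}

We next show that two combinations of features are simultaneously large
with positive probability, provided that one of them is not dominated
by a single coefficient.

\begin{lemma}\label{l:overlap}
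There is $\eta>0$, depending only on $(p,\sigma,\ell)$, such that
\[
\PP\big(|T_\lambda|\ge\eta,\ |T_{\lambda'}|\ge\eta\big)\ge\eta
\]
whenever $\nm{T_\lambda}_2=\nm{T_{\lambda'}}_2=1$ and
$\max_i|\lambda_i'|\le|\lambda'|/2$.
\end{lemma}

\begin{proof}
Write $T=T_\lambda$ and $T'=T_{\lambda'}$. By Lemma~\ref{l:moment},
$|\lambda|$ and $|\lambda'|$ are at most $C$. By the Paley--Zygmund
inequality, $|T|$ and $|T'|$ each exceed $1/2$ with probability at
least some $c_0>0$. We distinguish two cases, according to a small
constant $\epsilon_0$ fixed in the first one.

Suppose first that $\min\{|\lambda|,|\lambda'|\}\le\epsilon_0$. The
hypothesis on $\max_i|\lambda_i'|$ is not used in this case, so we may
assume that $|\lambda|\le\epsilon_0$. Then
$\nm{T^+}_2\le C\epsilon_0$, and $\nm{T^-}_2\ge1/2$ if $\epsilon_0$ is
small. The Carbery--Wright inequality \cite[Theorem~8]{CW} states that
a nonzero polynomial $G$ of degree at most $k$ in $g$ satisfies
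$\PP(|G|\le\tau\nm G_2)\le Ck\tau^{1/k}$. Choose $\eta_0\in(0,1/2)$
such that it gives $\PP(|T^-|\le2\eta_0)\le c_0/4$. Then choose
$\epsilon_0$ such that Chebyshev's inequality gives
$\PP(|T^+|>\eta_0)\le c_0/4$. It follows that
$\PP(|T|\ge\eta_0,\ |T'|\ge\eta_0)\ge c_0/2$.

Now suppose that $|\lambda|$ and $|\lambda'|$ both exceed $\epsilon_0$.
Set
\[
\Gamma_{ij}=\lambda_i\lambda_j'+\lambda_j\lambda_i',\qquad
\Sigma=\sum_{i<j}\Gamma_{ij}^2,\qquad
V=\sum_{i<j}\Gamma_{ij}h_k(g_i)h_k(g_j).
\]
We have $\sum_{i<j}|\Gamma_{ij}|\le|\lambda|_1|\lambda'|_1\le CM$ and
\[
C\ge\Sigma=|\lambda|^2|\lambda'|^2+\ip\lambda{\lambda'}^2
-2\sum_i\lambda_i^2\lambda_i'^2
\ge\tfrac12|\lambda|^2|\lambda'|^2\ge\tfrac12\epsilon_0^4.
\]
Expand $\EE[TT'V]$ into the terms
$\lambda_a\lambda_b'\Gamma_{ij}
\EE[\sigma_a(g_a)\sigma_b(g_b)h_k(g_i)h_k(g_j)]$. If
$\{a,b\}\ne\{i,j\}$, then $i$ or $j$ occurs exactly once, and the
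expectation is $O(\omega^k)$ by Lemma~\ref{l:single}. If
$\{a,b\}=\{i,j\}$, the same lemma, applied with degree $1$ to
$\sigma_ih_k-\zeta_i$, shows that it equals $\zeta_i\zeta_j+O(\omega)$.
By \eqref{e:small},
\[
\EE[TT'V]\ge(\zeta^2/4-C\omega)\Sigma-CM^2\omega^k\ge c.
\]
In the expansion of $\EE V^2$, two different pairs always contain an
index which occurs once. Hence $\EE V^2\le C\Sigma+CM^2\omega^k\le C$,
and therefore $\nm{TT'}_2\ge c$. On the other hand,
$\nm{TT'}_4\le\nm T_8\nm{T'}_8\le C$. By the Paley--Zygmund inequality,
$\PP(|TT'|\ge c_1)\ge c_1$ for some $c_1>0$. By Chebyshev's inequality,
$\max\{|T|,|T'|\}>2/\sqrt{c_1}$ with probability at most $c_1/2$. Thus
both $|T|$ and $|T'|$ are at least $c_1^{3/2}/2$ with probability at
least $c_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:net}]
By Gaussian concentration and a union bound, the families
$(x_i/\sqrt d)_{i\le n}$ and $(w_j)_{j\le N}$ are both admissible with
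probability at least $1-Cd^{2\ell}\exp(-cd^{1/3})\ge1-\beta$. We
restrict attention to this event.

(i): Take $\chi_i=x_i/\sqrt d$ and $g=\sqrt d\,w$, so that
$T_\lambda=\ip\lambda\varphi$. Lemma~\ref{l:moment}(i) shows that the
eigenvalues of $K$ are at least $c$, whence $R\le C|y|$. Since
$\ip u\psi=T_{K^{-1/2}u}$, Lemma~\ref{l:moment}(ii) gives condition (a)
of Definition~\ref{d:reg} with $L=C$.

We claim that (b) holds with $r=3$ and $\kappa=\eta^{q+1}$. Otherwise,
for some unit vector $u$, there is a four-dimensional subspace $E$ such
that $\ip v{H_uv}<\kappa$ for all unit vectors $v\in E$. An extreme
point of the polytope $(K^{-1/2}E)\cap[-1,1]^n$ has at least four
coordinates equal to $\pm1$. After normalization, we obtain a unit
vector $v\in E$ such that $\lambda'=K^{-1/2}v$ satisfies
$\max_i|\lambda_i'|\le|\lambda'|/2$. Lemma~\ref{l:overlap}, applied
with $\lambda=K^{-1/2}u$, gives $\ip v{H_uv}\ge\eta^{q+1}$, a
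contradiction.

The data are thus $(C,\kappa,3)$-regular. Since
$N^\vartheta\le d^{1/\ell}\le n$, we have $n_*\le4n$. The polynomial
growth of $\sigma$ gives $B\le C$, uniformly in $d$. By \eqref{e:mc} and
\eqref{e:L1}, outside an event of probability at most $\beta$,
\[
\nm e_{L^2(P)}\le CR/\sqrt N\quad\text{and}\quad
\nm{f_\delta}_{L^1(P)}\le CR/\sqrt N.
\]
Now take $\chi_j=w_j$ and $g=x$, so that $f_a=T_{a/N}$.
Lemma~\ref{l:moment}(ii) gives
$\nm{f_\delta}_{L^2(P)}\le C\nm{f_\delta}_{L^1(P)}$, and
\eqref{e:split} completes the proof of (i).

(ii): As in the approximation lower bounds of \cite{GMMM}, we separate
low and high degrees. Let $\Pi$ be the orthogonal projection in
$L^2(P)$ onto the orthogonal complement of the polynomials of degree
less than $k$. With probability at least $1-\beta$ we have
$N^{-1}\sum_j\ip b{\psi_j}^2\le R^2/\beta$. Every interpolating vector
$a$ then satisfies
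\[
R^2=\frac1N\sum_ja_j\ip b{\psi_j}\le\nm a_{2,N}\frac R{\sqrt\beta}.
\]
Lemma~\ref{l:moment}(i), applied to the family $(w_j)$, yields
\begin{equation}\label{e:low}
\nm{\Pi f_a}_{L^2(P)}\ge\frac{c|a|}N
=\frac{c\nm a_{2,N}}{\sqrt N}\ge\frac{cR}{\sqrt N}.
\end{equation}

It remains to see that $\Pi\hat f_\infty$ is much smaller. Set
$\sigma_w=\sigma(\ip w\cdot)$ and $\varsigma(w)=\nm{\sigma_w}_{L^2(P)}$,
so that $\nm{\varsigma(w)}_4\le C$. Let $w'$ be an independent copy of
$w$, and let $\varrho$ be the cosine of the angle between them.
Mehler's formula gives
$|\ip{\Pi\sigma_w}{\Pi\sigma_{w'}}_{L^2(P)}|
\le|\varrho|^k\varsigma(w)\varsigma(w')$, and
$\EE\varrho^{2k}\le Cd^{-k}$. By the Cauchy--Schwarz inequality and
Proposition~\ref{p:dual},
\[
\nm{\Pi\hat f_\infty}_{L^2(P)}^2
\le\EE\big[|a^*(w)a^*(w')|\,\varsigma(w)\varsigma(w')|\varrho|^k\big]
\le\nm{a^*\varsigma}_2^2\,(\EE\varrho^{2k})^{1/2}\le CR^2d^{-k/2}.
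\]
Since $k>2\ell$ and $N\le d^\ell$, the norm
$\nm{\Pi\hat f_\infty}_{L^2(P)}$ is at most half of the right-hand side
of \eqref{e:low} once $d\ge d_0$. We conclude from
$\nm{f_a-\hat f_\infty}_{L^2(P)}
\ge\nm{\Pi f_a}_{L^2(P)}-\nm{\Pi\hat f_\infty}_{L^2(P)}$.
\end{proof}

\appendix
\section{Two scalar inequalities}\label{s:app}

The following inequalities are classical; we include the short proofs.

\begin{lemma}\label{l:scalar}
Let $t,t'\in\RR$, $a=J(t)$, and $a'=J(t')$.
\begin{enumerate}
\item $(a'-a)(t'-t)\ge c_q\big(|t|^{q-2}(t'-t)^2+|t'-t|^q\big)$, where
$c_q>0$ depends only on $q$.
\item $(p-1)(a'-a)^2\le(a'-a)(t'-t)(|a|+|a'|)^{2-p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $a'-a=(q-1)(t'-t)\int_0^1|t+\tau(t'-t)|^{q-2}\,d\tau$. As
a function of $(t,t')\ne(0,0)$, the integral is continuous, positive,
and homogeneous of degree $q-2$. It is therefore at least a positive
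multiple of $|t|^{q-2}+|t'-t|^{q-2}$.

(ii): We may assume that $a\ne a'$. The derivative of $J^{-1}$ is
$(p-1)|\cdot|^{p-2}$, which is at least $(p-1)(|a|+|a'|)^{p-2}$ between
$a$ and $a'$. Integrate, and multiply by $a'-a$.
\end{proof}

\end{document}
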